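\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbF}{{\mathbb F}_2}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\pf}{\noindent{\em Proof:\/}\ }
\newcommand{\qed}{\hfill\mbox{$QED$}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The parities of the face numbers of cubical polytopes and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babson and Chan related the $f$-vectors of PL cubical spheres, taken modulo
two, to codimension one immersions, and asked for all the modular equations
which these $f$-vectors satisfy. The answer was known for spheres of dimension
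at most three. Here it is found in every dimension, and it is the same for
boundaries of convex polytopes, for PL spheres and for topological spheres.
A cubical $d$-sphere has either no odd face numbers or exactly two, in
positions determined by $d$. The second case occurs precisely when $d$ is a
power of two or one of $3,6,7,10,14,18,22,30,62,126$. One ingredient is a
construction which realizes every bordism class of codimension one immersions
into a sphere by a convex cubical polytope.
\end{abstract}

\section{Introduction}

A {\em cubical $d$-sphere} is a cubical complex $K$ homeomorphic to $S^d$; no
PL condition is imposed. We write its $f$-vector as $f(K,t)=\sum f_it^i$.
Blind and Blind \cite{BB} discovered that the face numbers of cubical polytopes
obey parity restrictions. Babson and Chan \cite{BC} proved that two is the only
modulus which occurs. Their main theorem identifies the possible parities, for
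PL spheres, with those of the Euler characteristics of the multiple point loci
of immersed hypersurfaces in $S^d$. Through work of Eccles \cite{E1,E2} and
Lannes \cite{La} this controls the number of facets. They asked whether the PL
hypothesis is needed, whether $f_0$ can be odd for even $d$, and what all the
modular equations are for $d\ge4$.

Schwartz and Ziegler \cite{SZ} later carried out the realization by convex
polytopes for $d=3$, and so found the $\bbZ$-affine span of the $f$-vectors of
cubical 4-polytopes. The bordism class of the immersion has been studied by
Funar \cite{F} and by Adiprasito and Liu \cite{AL}. We answer the three
questions, for polytopes as well as spheres. Put
$$
p_d(t)=\begin{cases}
t^{d-1}+t^d & d=1,3,7,\\
t^{d-2}+t^d & d=2,6,14,30,62,126,\\
t^2+t^4 & d=2^a,\ a\ge2,\\
t^4+t^6 & d=10,18,\\
t^{12}+t^{14} & d=22,\\
0 & \text{for all other } d.
\end{cases}
$$

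\begin{thm}\label{main}
Let $d\ge1$. Every cubical $d$-sphere $K$ has $f(K,t)\equiv_2 0$ or
$f(K,t)\equiv_2p_d(t)$. Both values are attained by boundaries of cubical
$(d+1)$-polytopes.
\end{thm}

In Section 2 we attach to $K$ a stable homotopy class of $\bbR P^\infty$ and
read the parities from its unstable Hurewicz image. This already gives the
restrictions for odd $d$.

In Section 3 we show that every such homotopy class comes from a convex cubical
polytope.

In Sections 4 and 5 we prove that for even $d$ the parities are determined by
the double points of the immersion. The plan is borrowed from the recent
preprint \cite{O} on Curtis's conjecture for the sphere spectrum: pass to the
last nonzero homology suspension, obtain an extension of a Dickson module from
a mapping cone, halve it repeatedly, and exclude the remaining squares by
integral characteristic classes. (That paper credits Eccles and Zare with
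earlier results on spherical squares.) We need $\bbR P^\infty$ in place of the
sphere, and must allow a remainder term, so we give full proofs and assume no
result of \cite{O}.

In Section 6 we decide in which dimensions the double point invariant can be
nonzero. This concerns the first line of the Adams spectral sequence of
$\bbR P^\infty$, and overlaps with work of Cohen, Lin and Mahowald \cite{CLM};
see also Minami \cite{Mi}.

In Section 7 we assemble the proof and list some consequences.

We use the following notation. Coefficients are in $\bbF$ unless stated
otherwise, $A$ is the Steenrod algebra, and $P=\bbR P^\infty$, with
$H^*P=\bbF[x]$ and $\xi_i$ dual to $x^i$. We write
$QX=\Omega^\infty\Sigma^\infty X$, $Q^i$ for the Dyer--Lashof operations,
$\sigma_*$ for homology suspension, and $h:\pi_d^s(P)\to H_d(QP)$ for the
Hurewicz map. A homology class, or a functional on an $A$-module, is
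{\em annihilated} if it vanishes on the images of all $\Sq^i$ with $i>0$.
A class of positive degree is {\em special} if it is annihilated and primitive.
Every $h(\alpha)$ is special.

\section{Cubations to Homology Classes}

We first recall some standard facts \cite{CLaM,KS,K}. For connected $X$ we
identify $QX$ with the space of finite subsets of $\bbR^\infty$ labelled in
$X$, where points labelled by the base point are discarded. Let $C_rX$ be the
subspace with at most $r$ points, and let
$D_rX=E\Sigma_{r+}\wedge_{\Sigma_r}X^{\wedge r}$. Passing to $r$-element
subsets defines the James--Hopf maps $j_r:QX\to QD_rX$. Together they give an
equivalence of ring spectra $\Sigma^\infty_+QX\simeq\bigvee_{r\ge0}D_rX$. So a
class $z\in H_*QX$ has components $z_r\in\tilde H_*D_rX$ of {\em weight} $r$.
Products add weights, each $Q^i$ doubles them, and $A$ and $\sigma_*$ preserve
them. The classes with weights at most $r$ form $H_*C_rX$.

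Let $B_r=E\Sigma_r\times_{\Sigma_r}P^r$. It carries the permutation bundle
$\rho_r$ and the sum $\nu_r$ of the $r$ tautological lines, and $D_rP$ is the
Thom space of $\nu_r$, with Thom class $U_r$. With $s=1+t$, define
$$
\cE=\sum_{r\ge0}s^r\,j_r^*\big(U_r\,w(\nu_r)^{-1}\big),\qquad
\Phi(z)=\langle\cE,z\rangle\in\bbF[t]\quad(z\in H_*QP).
$$

We record an {\em immersion} into a closed topological $d$-manifold $X$ by a
local homeomorphism $\pi:U\to X$, a real line bundle $L$ on $U$ with a metric,
and a section $g$ such that $\{|g|\le1\}$ is compact. The immersed space is
$M=g^{-1}(0)$. Each point of $M$ over $p\in X$ gives a {\em branch} of $g$,
which is a function near $p$ defined up to sign. The immersion is {\em normal
crossing} if the $k$ branches at any point are the last $k$ coordinates of a
local product structure $Y\times\bbR^k$. Let $M_r$ be the space of $r$-element
subsets of $M$ lying over a single point, with $M_0=X$. In all our examples
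$M_r$ is a compact polyhedron.

Since $P$ is the Thom space of the universal line bundle, $g$ labels the points
of $U$ in $P$. Embed $U$ in $\bbR^\infty$. Then $p\mapsto\pi^{-1}(p)$ is a map
$X\to QP$, whose homotopy class is the {\em class} of the immersion. It is
additive under disjoint union, and is unchanged by a homotopy of $g$ which
keeps $\{|g|\le1\}$ in a compact set. For smooth immersions into $S^d$ it
identifies the bordism group with $\pi_d^s(P)$ \cite{W,KS}.

For a cubical sphere $K$, take a copy of $[-1,1]^i$ for each $i$-face and each
of its $i$ directions, and remove the two facets where that coordinate is
$\pm1$. These pieces glue to a space $U$, and we let $g$ be twice the
distinguished coordinate. This is a normal crossing immersion, with $M$ the
derivative complex of \cite{BC}. Call its class $\alpha_K\in\pi_d^s(P)$.

\begin{prop}\label{formula}
If $[X]$ is annihilated, a normal crossing immersion into $X$ of class $\alpha$
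has $\sum_r\chi(M_r)s^r\equiv_2\Phi(\alpha_*[X])$. In particular
$f(K,t)\equiv_2\Phi(h(\alpha_K))$ for every cubical sphere $K$.
\end{prop}

\pf
Locally $M_r$ is a factor of a manifold, so it is a closed homology manifold
and satisfies Poincar\'e duality. The stable map $j_r\alpha$ factors through
the Pontryagin--Thom map to the Thom space of $\nu_r$ over $M_r$, which takes
$[X]$ to the Thom image of $[M_r]$. That class is therefore annihilated. Hence
the total Wu class $v$ of $M_r$ satisfies $\Sq\,v=w(\nu_r)^{-1}$. The top
component of $\Sq\,v$ evaluates to $\chi(M_r)$ modulo two, and this proves the
first statement. For $K$, the space $M_r$ has $\binom ir$ cells for each
$i$-face, so $\sum\chi(M_r)s^r\equiv_2f(K,1+s)$.
\qed

\begin{lem}\label{phi}
{\rm(a)} $\Phi$ is a ring homomorphism.

{\rm(b)} If $z$ is special of odd degree $e$, then
$\Phi(z)=\langle x^e,z_1\rangle(t^{e-1}+t^e)$.

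{\rm(c)} If $4\mid d$ and $\alpha\in\pi_d^s(P)$, then $\Phi(h(\alpha))$
vanishes at $t=0$.

{\rm(d)} If $\omega\in\pi^s_{2^b-1}(P)$ and $a\ge b\ge1$, then
$z=Q^{2^a-1}h(\omega)$ is special and $\Phi(z)=\Phi(h(\omega))^2$.
\end{lem}

\pf
The maps $B_n\to QP$ are jointly surjective in homology. On $B_n$ we have
$$\cE=\sum_r s^r\,\tr_r\big(w_r(\nu_r)/w(\nu_r)\big),$$
where $\tr_r$ is the transfer for the covering by $r$-element subsets. If the
$n$ points are divided into two sets, this sum factors accordingly, which
gives (a).

For (b), pass to the $n$-fold covering of $B_n$ on which one point, with class
$x$, is distinguished. There $\cE=\frac{1+tx}{1+x}\,\cE'$, where $\cE'$ is the
class formed from the other points. Counting subsets with a distinguished
element gives
$$
\frac{d\cE}{dt}=\tr_1\Big(\frac{x}{1+x}\,\cE'\Big)
=\cE\cdot\tr_1\Big(\frac{x}{1+tx}\Big).
$$
As $z$ vanishes on products, $\frac d{dt}\Phi(z)=\langle x^e,z_1\rangle t^{e-1}$.
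The image of $z_r$ in $H_{e-r}(MO)$ is annihilated, so by Thom's theorem it is
the class of a closed $(e-r)$-manifold. The coefficient of $s^r$ in $\Phi(z)$
is the Euler characteristic of this manifold, and so vanishes for even $r$.
Thus $\Phi(z)=s\frac d{dt}\Phi(z)$.

For (c), let $u$ generate the cohomology of an extra factor $P$. Apply the sum
formula for the Evens norm \cite{Ev} to $u=x+(u+x)$, and then set $u=1$. The
result is $w(\rho_n)=\sum_r\tr_r(w_r(\nu_r)w(\nu_{n-r}))$, that is,
$\cE|_{t=0}=w(\rho_n-\nu_n)$. The virtual bundles $\rho_n-\nu_n$ are pulled
back from the infinite loop map $QP\to BO$ extending $1-\nu_1$. This map kills
$\alpha$, because $\pi_d^s(P)$ is finite and $\pi_dBO=\bbZ$.

For (d), put $q=2^b-1$, $k=2^a-2^b$ and $X=S^k\times_{\bbZ/2}(S^q\times S^q)$.
Represent $\omega$ by a smooth normal crossing immersion, and use it in both
factors. We get an immersion into $X$ whose class carries $[X]$ to $z$. With
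$u$ the generator of $H^1(\bbR P^k)$, we have $w(X)=(1+u)^{k+1+q}=1$. So $[X]$
and $z$ are annihilated, and $z$ is primitive by the Cartan formula. The spaces
$M_r$ fibre over $\bbR P^k$, which has Euler characteristic one. Now apply
Proposition \ref{formula}.
\qed

By Adams's theorem \cite{Ad}, $\xi_d$ is stably spherical exactly for
$d=1,3,7$. For $b=1,2,3$ fix $\omega_b\in\pi^s_{2^b-1}(P)$ representing
$\xi_{2^b-1}$. Part (b) now gives the following.

\begin{cor}\label{odd}
For odd $d$, the image of $\Phi h$ on $\pi_d^s(P)$ is $\{0,p_d\}$.
\end{cor}

\section{Immersions to Polytopes}

We now reverse the construction, using convex polytopes. The walls of the
normal fan of a cubical $(d+1)$-polytope cut out on $S^d$ the image of its
derivative complex. We say that an immersion into $S^d$ is {\em dual} to the
polytope if, at each point $p$, the branches are linear on the cones of the
local fan at $p$ and map this fan, modulo its lineality space, isomorphically
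onto the fan of orthants. The cell count in Proposition \ref{formula} applies
to any dual immersion.

\begin{thm}\label{poly}
Every $\alpha\in\pi_d^s(P)$ is the class of an immersion dual to a cubical
$(d+1)$-polytope $\Pi$. In particular
$f(\partial\Pi,t)\equiv_2\Phi(h(\alpha))$.
\end{thm}

We build the support function of $\Pi$ by adding creases, much as in the bent
hyperplane arrangements of piecewise linear neural networks \cite{Mas}. Those
hypersurfaces are embedded, and the main point is to allow immersed ones.
Functions on $S^d$ are identified with positively homogeneous functions on
$\bbR^{d+1}$.

\begin{lem}\label{crease}
Let $\varphi$ be the support function of a cubical polytope with normal fan
$\mathcal F$ and a given dual immersion. Suppose that a second immersion and a
piecewise linear function $\psi$ satisfy the following at each $p\in S^d$,
where $F$ is the smallest cone of $\mathcal F$ containing $p$.

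{\rm1.} The branches $g_1,\dots,g_k$ of the second immersion are linear on each
cone of $\mathcal F$ near $p$, and are linearly independent on the span of $F$.

{\rm2.} Near $p$, the function $\psi-\sum|g_i|$ is linear on each cone of
$\mathcal F$.

\noindent
Then for small $\epsilon>0$, $\varphi+\epsilon\psi$ is the support function of
a cubical polytope, and the union of the two immersions is dual to it.
\end{lem}

\pf
Choose a complement $W$ to the span of $F$. The local fan at $p$ is the product
of that span with a fan in $W$, and $g_i(u+w)=g_i(u)+g_i(w)$ for $u$ in the
span and $w\in W$. By 1, the old and new branches together identify the
subdivision of the local fan by the sets $g_i=0$, modulo its lineality space,
with a fan of orthants. The function $\varphi+\epsilon\psi$ is linear on the
cones of this subdivision. It is strictly convex across each new wall by 2, and
across each old wall when $\epsilon$ is small. Only finitely many inequalities
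are involved. So it is convex, and the subdivided fans are the local fans of
the polytope which it defines. These are the normal fans of the proper faces,
which are therefore combinatorial cubes.
\qed

\noindent{\em Proof of Theorem \ref{poly}:\/}\
Represent $\alpha$ by a smooth immersion of $M$. Extend it to a local
diffeomorphism $\pi:U\to S^d$ on the total space of the normal line bundle. Let
$g_*$ be the tautological section of the pulled back line bundle $L$, and let
$T=\{|g_*|\le1\}$.

A basis $\ell_0,\dots,\ell_d$ of linear forms defines a {\em tent}
$\max(\gamma,0)$, where $\gamma=\ell_0-\sum_{i\ge1}|\ell_i|$. Its support in
$S^d$ is a cross-polytope, which can be an arbitrarily small neighborhood of
any point. Lifting small tents through $\pi$, choose functions $b_1,\dots,b_n$
on $U$ such that:
\begin{itemize}
\item the sets $\{b_j>0\}$ cover $T$, and each of them meets $T$;
\item $\pi$ is injective on a neighborhood of each support;
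\item no support meets both $M$ and $\partial T$.
\end{itemize}
These conditions persist under small changes of the linear forms.

Put all the forms $\ell_{j,i}$ with $i\ge1$ in general position, adding more
forms if they do not span. Then $\sum|\ell_{j,i}|$ is the support function of a
cubical zonotope. For $j=1,\dots,n$ in turn, perturb $\ell_{j,0}$ so that
$\gamma_j$ vanishes on no ray of the current fan, and apply Lemma \ref{crease}
to the hypersurface $\gamma_j=0$ with $\psi=|\gamma_j|$. We obtain a cubical
polytope such that every tent is linear on the cones of its fan $\mathcal F$.
Its dual immersion has class zero, since each piece is defined by a function on
all of $S^d$, and this function is homotopic to the constant 2.

Over the support of $b_j$ choose a unit section $e_j$ of $L$, pointing in the
direction of $g_*$ if the support meets $\partial T$. For $c_j>0$ put
$$
g=\sum_jc_jb_je_j,\qquad \psi(p)=\sum_{q\in\pi^{-1}(p)}|g(q)|.
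$$
On $\partial T$ the section $g$ is a positive multiple of $g_*$. So, after
scaling, its restriction to the interior of $T$ is an immersion, and the linear
homotopy to $g_*$ shows that its class is $\alpha$. Outside $T$ we have
$|g|=\sum c_jb_j$. Hence condition 2 of the lemma holds.

For condition 1, fix an open cell of $\mathcal F$. Consider a point $p$ in it
with distinct preimages $q_1,\dots,q_k$ in the interior of $T$. Each $q_i$ lies
in some set $\{b_j>0\}$, and no two lie in the same one. Therefore
$(g(q_1),\dots,g(q_k))$ is a submersion as a function of $c$. By parametric
transversality, for almost every $c$ the branches have independent
differentials along each cell at all their common zeros. One more application
of Lemma \ref{crease} produces $\Pi$.
\qed

\section{A Halving Lemma}

This section contains the algebra needed for even $d$. For $k\ge1$ define the
Dickson invariants $q_i$, and a further element $v$, by
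$$
v=\prod_{\ell\in\langle x_1,\dots,x_k\rangle}(x+\ell)=\sum_{i=0}^kq_ix^{2^i},
\qquad q_k=1.
$$
Put $\mathcal D_k=\bbF[q_0,\dots,q_{k-1}]$ and $R_k=v\mathcal D_k[v]$, so that
$\mathcal D_k[v]=\mathcal D_k\oplus R_k$ as $A$-modules. We treat two cases
together:
$$(R,R',\mu)=(\mathcal D_k,\mathcal D_k,k)\quad\text{or}\quad
(R_k,\mathcal D_k[v],k+1).$$
Thus $\mu$ is the number of variables. The {\em height} of a monomial in the
$q_i$ and $v$ is its exponent of $q_0$, and has the same parity as its degree.
A monomial is {\em basic} if its height is congruent to $\mu$ modulo two and
its other $\mu-1$ exponents are odd.

Let $E\subset A$ be the exterior algebra on the Milnor derivations $\delta_i$,
$i\ge1$, where $\delta_i\ell=\ell^{2^i}$ on linear forms. For an $A$-module $M$
write $M_E=\bbF\otimes_EM$. This is a module over $A/\!/E$, which is a copy of
$A$ with $\Sq^{2i}$ in the role of $\Sq^i$.

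Put $\theta_i=\delta_i$ for $i\le k$ and
$\theta_{k+1}=\sum_{i=1}^{k+1}q_{i-1}^2\delta_i$. Differentiating the equations
$\sum q_ix_j^{2^i}=0$ gives
$$
\theta_i=q_0\frac{\partial}{\partial q_i}\quad(1\le i<k),\qquad
\theta_k=q_0\Big(v\frac\partial{\partial v}+
\sum_{i<k}q_i\frac\partial{\partial q_i}\Big),\qquad
\theta_{k+1}=q_0v^2\frac\partial{\partial v}.
$$
Each of these raises height by one. Products of distinct $\theta_i$, with
$i\le\mu$ and $i\ne k$, carry the basic monomials of $R[q_0^{-1}]$ to the
monomials of odd total exponent, each occurring once. Then $\theta_k$ carries
these bijectively to the remaining monomials. So $R[q_0^{-1}]$ is free over
$E'=\Lambda(\theta_1,\dots,\theta_\mu)$ on the basic monomials. Since
derivations commute with multiplication by squares, it follows that
\begin{equation}\label{hit}
\parbox{0.8\linewidth}{for $n\ge1$, an annihilated functional on $q_0^{n-1}R$
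vanishes on every non-basic monomial of height at least $n$.}
\end{equation}

Kameko's halving map $\kappa$ (used on Dickson algebras in \cite{Hu}) is defined
by $\kappa(f)^2=\partial_1\cdots\partial_\mu f$, the derivatives being taken
with respect to the $\mu$ variables of degree one. It satisfies
$$\kappa(g^2f)=g\kappa(f),\qquad\kappa\delta_i=0,\qquad
\kappa\Sq^{2i}=\Sq^i\kappa.$$
By the Moore determinant,
$\theta_1\cdots\theta_\mu=\Delta^2\partial_1\cdots\partial_\mu$, where
$\Delta=q_0$ or $q_0v$ is the product of the nonzero linear forms. Hence
$\kappa$ kills the non-basic monomials. On a basic monomial it replaces the
height $j$ by $(j+\mu-2)/2$, and every other exponent $2i+1$ by $i$.

The next fact is a known case of the hit problem for symmetric polynomials.
Note that $R_1=\tilde H^*MO(2)$, with Stiefel--Whitney roots $x$ and $x+q_0$.

\begin{lem}\label{rone}
$R_1$ has a nonzero annihilated functional in degree $d$ only if
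$d=2^a+2^b-2$ with $a\ge b\ge1$. It is then unique, and is the coefficient of
the monomial with exponents $(2^a-1,2^b-1)$ in the two roots.
\end{lem}

\pf
An annihilated functional vanishes on the non-basic monomials of positive
height by (\ref{hit}), and on those of height zero because they are squares. So
$d$ is even, and the functional is $y'\kappa$ with $y'$ annihilated of degree
$(d-2)/2$ on $\bbF[q_0]\oplus R_1$. The first summand contributes only in
degrees $2^i-1$. Induction gives the restriction on $d$ and the uniqueness.
The stated coefficient is annihilated because each $\xi_{2^i-1}$ is.
\qed

The case $R=\mathcal D_k$ of the following lemma is in substance the
obstruction of \cite{O}.

\begin{lem}\label{halve}
Let $n\ge2$, and let $y$ be an annihilated functional of degree $e$ on
$q_0^{n-1}R$. Suppose there is an extension of $A$-modules
$$0\to\bbF\tau\to\tilde M\to q_0^nR\to0,\qquad|\tau|=2e+n,$$
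in which $\Sq^{e+n}c=y(c)\tau$ for all $c$ of degree $e$. Then $y$ vanishes on
$q_0^nR$.
\end{lem}

\pf
We use induction on $e$, for all $n$ and both choices of $R$ at once. Put
$M=q_0^nR$ and $N=e+n$. If $N$ is odd, then $\Sq^Nc=\Sq^1\Sq^{N-1}c=0$, because
$N-1>e$. If $e\not\equiv_2\mu$, we are done by (\ref{hit}). So assume
$e\equiv_2n\equiv_2\mu$.

The basic monomials of height greater than $n$, together with all monomials of
height $n$, form a basis of $M_E$. Thus $M_E$ lies in degrees congruent to
$\mu$. We claim that $\Tor_1^E(\bbF,M)$ lies in degrees of the opposite parity.
Each $\delta_i$ with $i>\mu$ acts as a combination of
$\delta_1,\dots,\delta_\mu$ whose coefficients are squares in $R'$. The Koszul
complex is linear over these squares. After a change of basis in it, the
generators act as $\theta_1,\dots,\theta_\mu,0,0,\dots$, and so
\begin{equation}\label{tor}
\Tor_1^E(\bbF,M)\cong\Tor_1^{E'}(\bbF,M)\oplus
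\bigoplus_{i>\mu}\Sigma^{2^i-1}M_E.
\end{equation}
Give each $\theta_i$ height one. The first summand vanishes in heights at most
$n$. In heights at least $n+2$ it is the same as for the free module
$R[q_0^{-1}]$, and so vanishes again. This proves the claim.

As $|\tau|\equiv_2\mu$, the sequence $0\to\bbF\tau\to\tilde M_E\to M_E\to0$ is
exact. If $N\equiv_42$, then $\Sq^Nc=\Sq^2\Sq^{N-2}c$ in $\tilde M_E$. Here
$\Sq^{N-2}c$ is $0$ or $c^2$, and $c^2$ is zero in $M_E$. So $y(c)=0$.

Finally let $4\mid N$, and put $e'=(e-\mu)/2$ and $n'=(n+\mu)/2\ge2$. By
(\ref{hit}), on $M$ we have $y=y'\kappa$, where $y'$ is an annihilated
functional of degree $e'$ on $\kappa(M)=q_0^{n'-1}R'$. The map $\kappa$
identifies the image of $q_0^{n+1}R$ in $M_E$ with $q_0^{n'}R'$. Restricting
$\tilde M_E$ to this submodule gives an extension in which
$\Sq^{e'+n'}c'=y'(c')\tau$. By induction, applied to each summand of $R'$, the
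functional $y'$ vanishes on $q_0^{n'}R'$. There is no monomial of degree $e'$
and height $n'-1$, since $e'+n'=N/2$ is even. So $y'=0$.
\qed

\section{Double Points}

We need a few more facts about $H_*QX$ \cite{CLaM,LZ}. It is a polynomial
algebra, and $\sigma_*$ maps its indecomposables isomorphically onto the
primitives of $H_*Q\Sigma X$. So a special class with zero suspension is the
square of a special class. In odd degrees every indecomposable has a primitive
representative.

Let $L_k(X)$ be the span of the classes $Q^{i_1}\cdots Q^{i_k}\xi$ with
$\xi\in\tilde H_*X$. These spaces make up the primitives for the coproduct in
which $\tilde H_*X$ is primitive. That coproduct is the true one if $X$ is a
suspension, and in general differs from it by terms of higher weight. Hence the
lowest weight component of a primitive class lies in some $L_k(X)$.

Restriction along $B(\bbZ/2)^k_+\wedge X\to D_{2^k}X$ identifies the dual of
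$L_k(X)$ with the Singer construction on $\tilde H^*X$. For $X=\Sigma^nP$ and
$k\ge1$ this is the $A$-module $\Sigma^nq_0^nR_k$, and $\sigma_*$ is dual to the
inclusion of these ideals. For $n=0$ and $r=2^k$, the classes $U_r$ and
$w_r(\nu_r)$ restrict to $v$, and $w(\rho_r)$ restricts to $\sum q_i$. For
$k=0$ we read $q_0^nR_0$ as $\tilde H^*P$.

From now on $d$ is even and $\alpha\in\pi_d^s(P)$. Then $h(\alpha)_1=0$, since
$x^d=\Sq^1x^{d-1}$. The {\em double point class} $h(\alpha)_2$ is therefore an
annihilated functional on $R_1$.

\begin{thm}\label{double}
If $h(\alpha)_2=0$, then $\Phi(h(\alpha))=0$. Otherwise $d=2^a+2^b-2$ with
$a\ge b\ge1$, and
$$
\Phi(h(\alpha))=\begin{cases}
t^{d-2}+t^d&\text{if }a=b,\\
t^2+t^4&\text{if }a>b=1,\\
(t^{2^b-2}+t^{2^b-1})^2&\text{if }2\le b<a\le4.
\end{cases}
$$
\end{thm}

The remaining pairs $(a,b)$ will be excluded in Section 6. The proof uses three
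lemmas.

\begin{lem}\label{cone}
Let $w\in H_dC_{r-1}P$ be annihilated, and let $n\ge2$. Suppose that
$\sigma_*^{n-1}(h(\alpha)+w)=y^2$, with $y$ special of degree $N-1$. Then for
each $k$ with $2^k\ge r$ there is an extension of $\Sigma^nq_0^nR_k$ by a class
$\tau$, in which $\Sq^Nc=\langle c,\sigma_*y\rangle\tau$ for $c$ of degree $N$.
For $r=1$ and $k=0$, this is the shifted cohomology of the cone of $\alpha$.
\end{lem}

\pf
Let $B=Q\Sigma^nP$, $I=\tilde H^*B$ and $Y=\Sigma^{n-1}(S^d\vee C_{r-1}P)$.
Write $y(c)=\langle c,\sigma_*y\rangle$. The evident map $Y\to\Omega B$ takes
the annihilated class $\zeta=\Sigma^{n-1}([S^d]+w)$ to $y^2$. So its adjoint
$g:\Sigma Y\to B$ kills $\Sigma\zeta$. Push the exact sequence
$$0\to\Sigma\,\mathrm{coker}\,g^*\to H^*(B,\Sigma Y)\to\ker g^*\to0$$
out along $\zeta$, to obtain an extension $\tilde I$ of $\ker g^*$ by
$\bbF\tau$. Note that $\ker g^*$ contains $I^2$ and all classes of weight at
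least $r$.

As $\Sigma Y$ is a union of two cones, the relative cup product lifts $cc'$ to
a class $c*c'\in H^*(B,\Sigma Y)$, and this lift is $A$-linear on $I\otimes I$.
We claim that
$$\textstyle\sum c_ic_i'=0\quad\text{implies}\quad
\sum c_i*c_i'=\sum y(c_i)y(c_i')\,\tau\ \text{ in }\tilde I.$$
Indeed, in $H^*(B,\Sigma\Omega B)$ the class $\sum c_i*c_i'$ is the coboundary
of $\Sigma\gamma$ for some $\gamma\in H^*\Omega B$. Restricting to the
projective plane of $\Omega B$, as in \cite{BT}, shows that the reduced
coproduct of $\gamma$ is $\sum\sigma^*c_i\otimes\sigma^*c_i'$. Evaluating
$\gamma$ on $y^2$ gives the claim.

Since $y$ is annihilated, $cc'\mapsto c*c'+y(c)y(c')\tau$ is a well defined
$A$-linear section over $I^2$. Divide $\tilde I$ by its image. The result is an
extension of $\ker g^*/I^2$ in which $\Sq^Nc=c*c=y(c)\tau$. Now restrict to the
summand $\Sigma^nq_0^nR_k$ of $I/I^2$. The last statement follows by naturality
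from the stable evaluation map $B\to\Sigma^nP$.
\qed

\begin{lem}\label{susp}
Let $r\ge2$, and suppose that $h(\alpha)=w+u$, with $w$ special of weights less
than $r$. If $\sigma_*u$ has only weights at least $2r$, then $\sigma_*u=0$.
\end{lem}

\pf
The connectivity of the extended powers gives $\sigma_*^mu=0$ for large $m$.
Suppose that $m\ge1$ is the last index with $\sigma_*^mu\ne0$. Then
$\sigma_*^mu=y^2$, where $y$ is special with weights at least $r$.

If $y$ had even degree $2i$, we could write $y=\sigma_*y'$ with $y'$ primitive.
The class $\sigma_*^{m-1}u+Q^{2i}y'$ would be a primitive of odd degree with
zero suspension, and hence zero. The Bockstein would then give
$0=Q^{2i-1}y'=y'^2$, which is false.

So $y$ has odd degree, and $\sigma_*y\ne0$. Some component of $y$ is therefore
an annihilated functional on $q_0^mR_k$, with $2^k\ge r$, which is nonzero on
$q_0^{m+1}R_k$. This contradicts Lemmas \ref{cone} and \ref{halve} with
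$n=m+1$.
\qed

\begin{lem}\label{square}
Let $d=2e$ with $e$ even, and let $r\ge2$. Suppose that
$h(\alpha)=w+w'^2+y^2$, where $w,w',y$ are special, $y$ has only weights at
least $r$, and $w,w'$ are reductions of integral classes of $C_{r-1}P$. Then
$y=0$.
\end{lem}

\pf
If not, we may take $r$ to be the lowest weight of $y$. By the description of
$L_k(P)$ there is a class $c=j_r^*(U_rF)$ with $\langle c,y\rangle=1$, where $F$
is a polynomial in the Stiefel--Whitney classes of $\rho_r$ and $\nu_r$. Both
$U_r^2$ and $F^2$ lift to integral classes, by using the Thom and Chern classes
of the complexified bundles. So $c^2=\Sq^ec$ lifts to an integral class $p$ of
weight $r$, which is necessarily torsion.

Let $\cP c\in H^{2e}(QP;\bbZ/4)$ be the Pontryagin square. The class $\cP c-p$
reduces to zero modulo two. Hence its value on a $\bbZ/4$ homology class
depends only on the reduction of that class. It vanishes on the Hurewicz image
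of $\alpha$, since $\alpha^*c=0$ and $\alpha^*p=0$.

We claim that if $z$ is special of degree $e$ and $\tilde z$ is a $\bbZ/4$
lift, then $\langle\cP c,\tilde z^2\rangle=2\langle c,z\rangle$. Write the
coproduct of $c$ as $c\otimes1+1\otimes c+\sum a_i\otimes b_i$, and expand by
$\cP(a+b)=\cP a+\cP b+2ab$. Since $z$ is primitive, the only cross term which
survives on $\tilde z\times\tilde z$ is $2c\otimes c$. The terms
$\cP(c\otimes1)$ and $\cP(1\otimes c)$ give zero. Now regard $a_i$ and $b_i$ as
maps to Eilenberg--Mac\,Lane spaces. They kill $z$, because $z$ is special and
their degrees are less than $e$. So both images of $\tilde z$ are represented
by even chains, and their cross product is zero modulo four. Thus
$\cP(a_i\otimes b_i)$ gives zero too, and the claim follows.

Lift $w$ and $w'$ integrally in $C_{r-1}P$, where $c$ vanishes. Then $\cP c$
and $p$ both vanish on $\tilde w$ and on $\tilde w'^2$. Since $y$ has zero
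Bockstein, it has a $\bbZ/4$ lift $\tilde y$ with weights at least $r$. Then
$\tilde y^2$ has weights at least $2r$, so $\langle p,\tilde y^2\rangle=0$.
Altogether $\cP c-p$ takes the value 2 on a lift of $h(\alpha)$, which is a
contradiction.
\qed

\noindent{\em Proof of Theorem \ref{double}:\/}\
Suppose that $h(\alpha)_2=0$. By Lemma \ref{susp} with $w=0$ and $r=2$, we have
$h(\alpha)=y^2$, where $y$ is special and $y_1=0$. If $y$ has even degree, then
$y=0$ by Lemma \ref{square}. If it has odd degree, then $\Phi(y)=0$ by Lemma
\ref{phi}(b).

Now let $h(\alpha)_2\ne0$, so that Lemma \ref{rone} applies. If $a=b$,
uniqueness gives $h(\alpha)_2=\xi_{d/2}^2$, which suspends to zero. Again Lemma
\ref{susp} gives $h(\alpha)=y^2$, this time with $y_1=\xi_{d/2}$. Lemma
\ref{phi}(b) gives the stated value.

In the other two cases $b\le3$. Put $w=Q^{2^a-1}h(\omega_b)$ and
$u=h(\alpha)+w$. Since $w_2=Q^{2^a-1}\xi_{2^b-1}\ne0$, uniqueness shows that the
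special class $u$ has weights at least 4. Basic monomials of $R_2$ have odd
degree, so $\sigma_*u_4=0$ by (\ref{hit}). Thus $u_4$ is the square of an
annihilated class of degree $d/2$ in $L_1(P)$.

If $2\le b<a\le4$, then $d/2$ is odd, so $u_4=0$ by Lemma \ref{rone}. Also
$d\le22$. Basic monomials of positive height in $R_3$ have degree at least 32,
and $q_0R_k$ begins in degree at least 31 when $k\ge4$. Hence $\sigma_*u=0$. So
$u=y^2$ with $y$ special of odd degree and $y_1=0$. Therefore $\Phi(u)=0$, and
Lemma \ref{phi}(d) gives the stated value.

If $b=1$, then $h(\omega_1)=\xi_1$. We have $u_4=\epsilon w'^2$, where
$w'=Q^{2^{a-1}-1}\xi_1$ and $\epsilon\in\bbF$. So
$h(\alpha)=w+\epsilon w'^2+u'$, with $u'$ special of weights at least 8. By
Lemma \ref{susp} with $r=4$, the class $u'$ is a square. The classes $w$ and
$w'$ are Bocksteins in $C_2P$, so $u'=0$ by Lemma \ref{square}. Thus
$\Phi(h(\alpha))=(1+t)^2+\epsilon(1+t)^4$, and Lemma \ref{phi}(c) forces
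$\epsilon=1$.
\qed

\section{Exceptional Dimensions}

It remains to see when the double point class can be nonzero.

\begin{thm}\label{exist}
Let $d=2^a+2^b-2$ with $a>b\ge1$. Some $\alpha\in\pi_d^s(P)$ has
$h(\alpha)_2\ne0$ if and only if $b=1$ or $a\le4$.
\end{thm}

We use the standard names and low-dimensional differentials in the Adams
spectral sequence of the sphere \cite{R}. Write $\hat h_i\in\Ext^0(P)$ for the
class of $\xi_{2^i-1}$. The transfer $P\to S^0$ is onto the 2-primary positive
stems \cite{KP}. It induces a map of spectral sequences which raises filtration
by one, takes $\hat h_i$ to $h_i$, and is onto $E_2$ in positive stems
\cite{Li}. The group $\Ext^2(P)$ in stem $2^i-2$ is spanned by
$h_0h_{i-1}\hat h_{i-1}$, and is zero for $i\le3$ \cite{CLM}. So Adams's
differential on $h_i$ lifts to
\begin{equation}\label{dtwo}
d_2\hat h_i=h_0h_{i-1}\hat h_{i-1}\qquad(i\ge2).
\end{equation}

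\noindent{\em Proof of existence:\/}\
It suffices to find $\alpha$ with $\Sq^{2^a}x^{2^b-1}\ne0$ in its cone. For if
$h(\alpha)_2=0$, then $\sigma_*h(\alpha)=0$ by Lemma \ref{susp}. Lemma
\ref{cone}, with $y=0$, $r=1$ and $n=2^a-2^b+1$, then shows that this operation
vanishes.

For $a\le3$, compose $\omega_b$ with the Hopf map detected by $\Sq^{2^a}$.

For $b=1$ and $a\ge4$ we use the complexes behind Mahowald's $\eta_j$ family.
Put $r=2^{a-3}$ and $Y=\Sigma^{7r}B(r/2)$, where $B(k)$ is the Brown--Gitler
spectrum. By \cite{Ma,BP}, $H^{8r-1}Y=\bbF$, and there is a map $g:Y\to S^0$
whose cone has $\Sq^{8r}\ne0$ on the bottom class. The lower squares vanish on
that class by connectivity. The map $B(k)_n(X)\to H_n(X)$ is onto for spaces
$X$ and $n\le2k+1$ \cite{BG}. So some $\beta:S^{8r}\to Y\wedge P$ is nonzero on
$\iota\otimes x^r$, where $\iota$ is the bottom class of $Y$. Now
$x^r=\Sq^Ix$ with $I=(r/2,\dots,2,1)$. Moving this operation to the first
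factor shows that $\beta$ is nonzero on $H^{8r-1}Y\otimes x$. By the Cartan
formula, $\alpha=(g\wedge1)\beta$ has $\Sq^{8r}x\ne0$ in its cone.

For $d=18$ and $d=22$ we use two entries of the tables in \cite{WX}. The group
$\Ext(P)$ has dimension five in stem 14, and has dimension six in stem 17 and
filtrations at least 3. The corresponding groups for the sphere have the same
dimensions, so the transfer is an isomorphism in these ranges.

All differentials entering stem 17 of the sphere are $d_2$'s, and they lift to
$P$. So the transfer stays injective in the second range on every page. Since
$h_2h_4$ is a permanent cycle, so is $h_4\hat h_2$. It detects the required
class for $d=18$.

The three differentials entering stem 14 lift to $\hat h_4$, $h_0\hat h_4$ and
$h_0^2\hat h_4$. Hence $\pi_{14}^s(P)\cong\pi_{14}^s=(\bbZ/2)^2$. Thus
$\omega_3$ extends over $Y=S^7\cup_{2\sigma}e^{15}$. As $2\sigma^2=0$, there is
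a map $S^{22}\to Y$ which is $\sigma$ on the top cell. In the spectral sequence
of $Y$, both $h_3$ on the top cell and $h_4$ on the bottom cell have $d_2$
equal to $h_0h_3^2\ne0$ on the bottom cell. So the map is detected by their
sum. Its composite with $Y\to P$ has $\Sq^{16}x^7\ne0$ in its cone.
\qed

\noindent{\em Proof of nonexistence:\/}\
Suppose that $h(\alpha)_2\ne0$, with $a\ge5$ and $b\ge2$. The subgroup of
$\bbZ/2\wr\Sigma_2$ generated by the center and the transposition has index
two, and the Thom space of $\nu_2$ over it is $P\wedge P$. By Lemma \ref{rone},
$h(\alpha)_2$ is the image of $\xi_{2^a-1}\otimes\xi_{2^b-1}$. Put
$S_{i,j}=\hat h_i\otimes\hat h_j+\hat h_j\otimes\hat h_i$. Applying the
transfer $D_2P\to P\wedge P$ to $j_2\alpha$ shows that $S_{a,b}$ is a permanent
cycle. By (\ref{dtwo}),
$$h_0\,(h_{a-1}S_{a-1,b}+h_{b-1}S_{a,b-1})=0.$$
We translate this into a statement about polynomials, and then contradict it.

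Let $M=\tilde H^*(P\wedge P)$, and let $\tilde M$ be the extension of $M$ by
$\tau$ representing the class in parentheses. It splits over $E$. The equation
says that $\tilde M$ extends further by a nonzero class $\Sq^1\tau$. The
connecting map $\partial:\Tor_1^E(\bbF,\tilde M)\to\bbF$ of this further
extension takes the value one on $\delta_1\otimes\tau$. Let
$\pi:\Tor_1^E\to\Tor_0^E$ be the natural map $\sum\delta_i\otimes m_i\mapsto
m_1$. Then $\pi+\tau\partial$ descends to an $A/\!/E$-linear map
$\Tor_1^E(\bbF,M)\to\tilde M_E$ lifting $\pi$.

Next we halve degrees. Let $H=\bbF[x_1,x_2]$ and $v=x^4+q_1x^2+q_0x$, as in
Section 4 with $k=2$. Kameko's map identifies the even part of $M_E$ with $H$.
Over $\Lambda(\delta_1,\delta_2)$, the module $M$ is the sum of
$\Sigma^2\tilde H^*P$ and a free module \cite{Os}, so its $\Tor_1$ over this
algebra lies in even degrees. The change of basis used for (\ref{tor}) now
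shows that $\sum\delta_i\otimes m_i\mapsto\sum\kappa(m_i)x^{2^{i-1}}$
identifies the odd part of $\Tor_1^E(\bbF,M)$ with
$$T=\bigoplus_{j\ge0}Hv^{2^j}\subset H[x].$$
This respects the Steenrod action, because
$\Sq\,\delta_i=(\delta_i+\delta_{i+1})\Sq$. The map $\pi$ becomes the
coefficient of $x$. Its image is $q_0H$ and its kernel is
$T'=\bigoplus_{j\ge1}Hv^{2^j}$.

Put $N=2^{a-2}\ge8$ and $L=2^{b-1}$, so that $2\le L\le N$. Let $s_{I,J}(f)$ be
the sum of the coefficients of $x_1^{I-1}x_2^{J-1}$ and $x_1^{J-1}x_2^{I-1}$ in
$f$. The lift of $\pi$ amounts to a functional $\lambda$ on $T$, of degree
$2N+L-1$, such that for $i>0$
\begin{equation}\label{lambda}
\lambda(\Sq^im)=\begin{cases}
s_{N,L}(\pi m)&i=N,\\
s_{2N,L/2}(\pi m)&i=L/2,\\
0&\text{otherwise.}\end{cases}
\end{equation}

In particular $\lambda$ is annihilated on $T'$. In a given odd degree, all
monomials of $H$ divisible by $x_1x_2$ are congruent modulo
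$\delta_1H+\delta_2H$. A multiple of $q_0=x_1x_2(x_1+x_2)$ is a sum of an even
number of them. So $\lambda$ vanishes on $q_0T'$.

If $L=2$, then $\lambda$ vanishes on all of $T'$. To see this, consider
$fv^{2^j}$ with $j\ge1$, where $f$ has degree $n\equiv_41$. Both $\Sq^1$ and
$\Sq^2$ kill $v^{2^j}$. For $n\ge5$ the monomials $x_1^n$, $x_2^n$ and
$x_1^{n-1}x_2$ lie in the image of $\Sq^2$, and they span modulo $q_0$. For
$n=1$ we have $j\ge2$ and $v^{2^j}=\Sq^Nv^{2^{j-1}}$. So
$\lambda(fv^{2^j})=\lambda((\chi(\Sq^N)f)v^{2^{j-1}})=0$, where $\chi$ now
denotes conjugation in $A$.

Thus $\lambda$ descends through $\pi$ to the ideal $J$, where $J=q_0H$ if $L=2$
and $J=q_0^2H$ otherwise. Take $g=x_2^{L-1}$ and
$$
f=\begin{cases}x_1^{N-3}(x_1+x_2)^2&L<N,\\
x_1^{N/2-1}x_2^{N/2-2}(x_1+x_2)^2&L=N.\end{cases}
$$
As $f$ has degree $N-1$,
$$\sum_{i=0}^N\Sq^i\big(f\cdot\chi(\Sq^{N-i})g\big)=(\Sq^Nf)\,g=0.$$
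Every $f\cdot\chi(\Sq^{N-i})g$ lies in $J$. Since
$\chi(\Sq^n)x^m=\binom{m+2n}{n}x^{m+n}$, the term $i=0$ is zero. Now
(\ref{lambda}) gives
$$s_{N,L}(fg)+s_{2N,L/2}\big(f\cdot\chi(\Sq^{N-L/2})g\big)=0.$$
The two terms are $1$ and $0$ when $L<N$, and are $0$ and $1$ when $L=N$. This
is the desired contradiction.
\qed

\section{Faces and Questions}

\noindent{\em Proof of Theorem \ref{main}:\/}\
By Proposition \ref{formula} and Theorem \ref{poly}, the reductions of the
$f$-vectors form the set $\Phi h(\pi_d^s(P))$, both for spheres and for
polytopes. Corollary \ref{odd} and Theorems \ref{double} and \ref{exist}
identify this set with $\{0,p_d\}$, except when $d=2^{a+1}-2$. In that case the
only possible nonzero value is $t^{d-2}+t^d$. It occurs exactly when some
immersion has an odd number of $d$-fold points. By Eccles \cite{E2}, this is
equivalent to the existence of a framed $d$-manifold of Kervaire invariant one.
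Such manifolds exist for $d=2,6,14,30,62$, and for no other $d$ except possibly
126 \cite{HHR}. Lin, Wang and Xu \cite{LWX} proved existence for $d=126$.
\qed

Babson and Chan \cite[Section 3]{BC} showed that every even vector satisfying
the cubical Dehn--Sommerville equations is an integer affine combination of
$f$-vectors of cubical zonotopes. Together with Theorem \ref{main}, this gives
all the modular equations.

\begin{cor}
The $f$-vectors of cubical $(d+1)$-polytopes, of PL cubical $d$-spheres and of
all cubical $d$-spheres have the same $\bbZ$-affine span. It consists of the
$f\in\bbZ[t]$ of degree at most $d$ with
$$f(-2-t)=(-1)^df(t),\qquad f(-1)=1+(-1)^d,\qquad
f\equiv_20\ \text{ or }\ f\equiv_2p_d.$$
\end{cor}

Some special cases are worth recording.

1. Every cubical sphere of dimension at least three has an even number of
vertices.

2. A cubical $(d+1)$-polytope, or a cubical $d$-sphere, with an odd number of
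facets exists exactly for $d=1,2,3,4,6,7,14,30,62,126$.

3. For $d>126$ every face number of a cubical $d$-sphere is even, with one
exception: when $d$ is a power of two, $f_2$ and $f_4$ may be odd together.\\

\noindent Two questions remain:\\
How small can a cubical polytope with an odd face number be, for instance when
$d=4$ or $d=10$?\\
Is there a combinatorial proof of statement 1 for even $d$?

\end{document}
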